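\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\title[Cancellation-free root multiplicities]{Beyond the chromatic polynomial: cancellation-free formulas for Kac--Moody root multiplicities}
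\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Venkatesh and Viswanath identified the $q$-Kostant partition function of a Kac--Moody algebra, at the sum of the simple roots, with a chromatic polynomial. This interprets combinatorially the multiplicities of the roots with coefficients $0$ and $1$. We give a cancellation-free formula for the multiplicity of every primitive root of every symmetric Kac--Moody algebra. It counts explicit binary trees that can be recognized in polynomial time, and it specializes to their theorem. In rank two we show that every imaginary root multiplicity counts necklaces with bounded ratios of consecutive parts.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a loopless graph on $\{1,\dots,n\}$, possibly with multiple edges. Put $C_{ii}=2$, and for $i\ne j$ let $-C_{ij}$ be the number of edges joining $i$ and $j$. Let $\mathfrak g$ be the Kac--Moody algebra with Cartan matrix $C$ and simple roots $\alpha_i$. Its $q$-Kostant partition function is defined by
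\[
\sum_\beta K(\beta;q)\,e^\beta=\prod_{\alpha>0}(1-qe^\alpha)^{-\mult\alpha}.
\]
For a simple graph with chromatic polynomial $P_G$, the main theorem of Venkatesh and Viswanath \cite[Theorem 1.1, Corollary 1.2]{VV} is
\begin{equation}\label{VV}
K(\alpha_1+\dots+\alpha_n;q)=(-1)^nP_G(-q).
\end{equation}
In particular, $\mult\beta$ counts certain acyclic orientations when all coefficients of $\beta$ are $0$ or $1$.

\subsection*{Previous results}
Arunkumar, Kus and Venkatesh \cite{AKV} extended \eqref{VV} to Borcherds algebras, and Chaithra, Kus and Venkatesh \cite{CKV} extended it to superalgebras. Both require every real simple root to have coefficient at most $1$. Chakraborty, Saha and Venkatesh \cite{CSV} allow larger coefficients for a family of Borcherds algebras, but only for roots that involve an imaginary simple root. For Kac--Moody algebras, none of these extensions goes beyond coefficients $0$ and $1$.

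For general roots, the formulas of Berman--Moody and Peterson (see \cite[Chapter 11]{Kac}) involve signs and denominators. If some coefficient of $\beta$ equals $1$, then $\mult\beta$ is a weight multiplicity of an integrable module (see \cite{Mz}), and so it counts Littelmann paths. Call $\beta$ \emph{primitive} if its coefficients have greatest common divisor $1$. For such $\beta$, Crawley-Boevey and Van den Bergh \cite{CV} showed that $\mult\beta$ is the number of irreducible components of a certain variety. Translating this into combinatorics has given upper bounds, due to Tingley in rank two \cite{Ti} and to Chan and Tingley in some cases of rank three \cite{CT}. In rank two, Kang, Lee and Lee \cite{KLL} gave an exact but signed count of Dyck paths.

\subsection*{New results}
Section \ref{rule} defines a finite set $\T(\beta)$ of labelled binary trees, using only arithmetic with the entries of $C$.

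\begin{thmx}\label{A}
For every $G$ and every primitive $\beta\in\sum_i\Z_{\ge0}\alpha_i$,
\[
\mult\beta=|\T(\beta)|.
\]
Each tree in $\T(\beta)$ has at most $\operatorname{ht}\beta$ leaves. Membership in $\T(\beta)$ can be decided in time polynomial in $\operatorname{ht}\beta$ and the size of $C$. Thus the multiplicity of a primitive root, written in unary, is a $\#\mathrm P$ function.
\end{thmx}

A \emph{forest} is a finite multiset of pairs $(T,k)$, where $T\in\T(\gamma)$ for a primitive $\gamma$, $k\ge1$, and $k=1$ unless $(\gamma|\gamma)=0$. Its weight is the sum of the vectors $k\gamma$.

\begin{corx}\label{B}
Suppose that every positive root $\gamma\le\beta$ with $(\gamma|\gamma)<0$ is primitive. Then
\[
K(\beta;q)=\sum_{F\text{ a forest of weight }\beta}q^{|F|}.
\]
\end{corx}

The hypothesis holds, for instance, whenever the vertices at which $\beta$ has coefficient at least $2$ induce a disjoint union of finite and affine diagrams. Section \ref{thin} shows that the case $\beta=\sum\alpha_i$ is \eqref{VV}.

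In rank two there is a simpler rule, which needs neither primitivity nor symmetry. Consider the Cartan matrix $\left(\begin{smallmatrix}2&-p\\-r&2\end{smallmatrix}\right)$ with $pr\ge4$, so that $s_1\alpha_2=\alpha_2+p\alpha_1$. Put
\[
\tau_1=\frac{pr+\sqrt{pr(pr-4)}}{2r},\qquad \tau_2=\frac{pr+\sqrt{pr(pr-4)}}{2p}.
\]

\begin{thmx}\label{Cthm}
If $\beta=\beta_1\alpha_1+\beta_2\alpha_2>0$ is not a real root, then $\mult\beta$ is the number of aperiodic necklaces $((a_1,b_1),\dots,(a_k,b_k))$ of pairs of positive integers, of any length $k$, such that
\[
\sum a_j=\beta_1,\qquad \sum b_j=\beta_2,\qquad a_j\le\tau_1b_j,\qquad b_j\le\tau_2a_{j+1}\qquad(j\in\Z/k).
\]
\end{thmx}

For $p=r$ these are Tingley's inequalities, read in reverse. Imposed along Dyck paths they give his upper bound; imposed cyclically they give the exact value.

To my knowledge, no cancellation-free combinatorial rule of either kind was known, even in hyperbolic rank two. In rank at least three, this paper does not treat non-primitive roots of negative norm or non-symmetric Cartan matrices.

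\subsection*{Sources of the method}
We pass to graded quiver varieties as in \cite{Na}, and count their points by the methods of \cite{Hua,Re}. The count is identified with a cluster scattering diagram through a mutation sequence of the kind used in \cite{GLS}. We expand it along attractor flows, as in \cite{KS,AB}. Multiple collisions are resolved by a version of P.~Hall's collecting process; compare \cite{DW}. Every term of the resulting expansion has leading coefficient $1$, so its top coefficient counts trees. The proof of Theorem \ref{Cthm} is independent of this and adapts the lecture hall bijection of \cite{BE}.

\section{The trees}\label{rule}

Fix a primitive $\beta$. Put $M=n\operatorname{ht}\beta$ and $\Lambda=\Z^M$, with basis $e_1,\dots,e_M$. The \emph{colour} $\bar x\in\{1,\dots,n\}$ of an integer $x$ is its residue modulo $n$, and $C_{xy}$ means $C_{\bar x\bar y}$. For $u,v\in\Lambda$ put $|v|=\sum v_x$ (the \emph{height}), $\wt v=\sum v_x\alpha_{\bar x}$, and
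\[
\eu uv=\sum_xu_xv_x+\sum_{x<y<x+n}C_{xy}u_xv_y+\sum_xu_xv_{x+n},\qquad
\omega(u,v)=\eu uv-\eu vu.
\]
A vector is \emph{positive} if it is nonzero and has nonnegative coordinates.

\subsection*{Trees}
A tree $T$ has a positive \emph{class} $v_T$ and an integer \emph{norm} $N_T\le1$. Its height is $|v_T|$. Each $x\in\{1,\dots,M\}$ is a tree, called a leaf, of class $e_x$ and norm $1$.

Let $A,B$ be trees with $m=\omega(v_A,v_B)>0$, and let $a,b$ be coprime positive integers. The expression $[A,B]_{a,b}$ is a tree, of class $av_A+bv_B$ and norm $a^2N_A+b^2N_B-mab$, provided that
\begin{equation}\label{allowed}
a^2N_A+b^2N_B-mab\le1,\qquad a\le mb\ \text{ if }N_A=1,\qquad b\le ma\ \text{ if }N_B=1.
\end{equation}
We omit the subscript when $a=b=1$.

\subsection*{Collection}
Let $L\subset\Lambda_\Q$ be a plane on which $\omega\ne0$. For positive $u,w\in L$ write $u\succ w$ if $\omega(u,w)>0$. This totally orders the positive rays in $L$. We compare trees through their classes.

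Let $\Sigma$ be a set of trees with classes in $L$. List them in decreasing order, breaking ties by the lexicographic order of their written expressions. Repeat the following step until the list is empty.
\begin{quote}
Let $A$ be the rightmost of the maximal trees in the list. Immediately after each $B$ to the right of $A$, insert all the trees $[A,B]_{a,b}$, in order of increasing $a/b$. Then delete $A$.
\end{quote}
Let $\Col(\Sigma)$ be the set of inserted trees. Here we discard all trees above an arbitrary height bound. The process terminates, because only finitely many rays then occur and every inserted tree is strictly smaller than $A$.

Trees are deleted in decreasing order, and parallel trees are deleted from right to left. So omitting a tree, together with everything built from it, changes neither the relative positions of the other trees nor their order of deletion. Therefore:
\begin{equation}\label{local}
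\text{to decide whether }T\in\Col(\Sigma),\text{ one may discard all trees except subtrees of }T.
\end{equation}
In particular, the height bound is immaterial.

\subsection*{Admissibility}
Let $\varphi$ be a real linear form on $\Lambda$. A leaf $x$ is \emph{$\varphi$-admissible} if $\varphi(e_x)=0$. A tree $T=[A,B]_{a,b}$ of class $v$ is $\varphi$-admissible if the following two conditions hold.
\begin{enumerate}
\item $\varphi(v)=0$ and $\varphi(v_A)<0$.
\item Put $s=-\varphi(v_A)/\omega(v_A,v)>0$ and $\varphi'=\varphi+s\,\omega(\cdot,v)$, so that $\varphi'$ vanishes on $L=\Q v_A+\Q v_B$. Then $T\in\Col(\Sigma)$, where $\Sigma$ is the set of $\varphi'$-admissible trees of smaller height with classes in $L$.
\end{enumerate}

Let $\ell_1(u),\dots,\ell_n(u)$ be the coefficients of $\wt u$, and put $\ell_{n+x}(u)=u_x$. For positive $v$ define
\[
\varphi_v(u)=\sum_{j=1}^{n+M}\varepsilon^j\bigl(|v|\,\ell_j(u)-|u|\,\ell_j(v)\bigr).
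\]
Here $\varepsilon$ is a positive infinitesimal: a polynomial in $\varepsilon$ has the sign of its lowest nonzero coefficient. Only finitely many signs are needed, so in proofs we take $\varepsilon$ to be a small transcendental number. The kernel of $\varphi_v$ in $\Lambda_\Q$ is then $\Q v$.

\medskip\noindent\textbf{Definition.}
$\T(\beta)$ is the set of trees $T$, of class $v$ say, such that
\[
\wt v=\beta,\qquad \min\{x:v_x\ne0\}\le n,\qquad N_T=\eu vv,\qquad T\text{ is }\varphi_v\text{-admissible}.
\]

For example, let $G$ be two vertices joined by three edges. The root $2\alpha_1+3\alpha_2$ has multiplicity $2$, and its trees are $[2,1]_{3,2}$ and $[4,[[3,2],1]]_{2,1}$.

\subsection*{Complexity}
A tree of height $h$ has at most $h$ leaves, and its subscripts are at most $h$. To test condition (2), descend from the root through the nodes whose two children have classes in $L$. Call the subtrees at which the descent stops the \emph{letters}. By condition (1), no member of $\Sigma$ has both children in $L$.

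By \eqref{local}, it therefore suffices to test the letters for $\varphi'$-admissibility, and to run the collection on the letters while keeping only subtrees of $T$. Every list then has at most $2h$ entries. Each linear form that occurs is obtained from $\varphi_v$ by at most $h$ updates, and each update multiplies the common denominator by a single value of $\omega$. So all coefficients have polynomial bit length. This proves the complexity assertions of Theorem \ref{A}.

\section{Wall-crossing as a product over trees}

We use formal series $\sum_{v\ge0}g(v)Y^v$ over $\Q(t)$, with $Y^uY^w=t^{\omega(u,w)}Y^{u+w}$. Put
\[
E(y)=\sum_{k\ge0}\frac{t^ky^k}{(t^2-1)(t^4-1)\cdots(t^{2k}-1)}.
\]
Then $E(t^2y)=(1+ty)E(y)$. If $\F$ is a field with $t^2$ elements, the coefficient of $y^k$ is $t^{k^2}/|\GL_k(\F)|$.

Let $g$ have constant term $1$ and let $\varphi$ be a real linear form. By induction on height there is a unique factorization $g=g_+\,g_\varphi\,g_-$ into series with constant term $1$ whose other terms satisfy $\varphi>0$, $\varphi=0$ and $\varphi<0$ respectively. Uniqueness gives two properties.
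\begin{itemize}
\item[(F1)] The coefficient of $Y^v$ in $g_\varphi$ depends on $\varphi$ only through its signs on the vectors $0\le u\le v$.
\item[(F2)] Up to any given height, $g_{\varphi+\delta\psi}=(g_\varphi)_\psi$ for all small $\delta>0$.
\end{itemize}
Likewise, a series supported in a plane factors uniquely into series supported on rays, in increasing order, and also in decreasing order.

Say that $f=\sum_{k\ge0}f_kY^{kv}$, with $f_0=1$, has \emph{type} $(v,N)$ if $N\le1$, if $f_k\sim t^{-Nk^2}$ as $t\to\infty$ for every $k$, and if moreover $f=E(Y^v)$ when $N=1$.

\begin{lemma}\label{two}
Let $f,f'$ have types $(u,N_A)$ and $(w,N_B)$, with $m=\omega(u,w)>0$. Put $N(a,b)=a^2N_A+b^2N_B-mab$. Then
\[
ff'=f'\Bigl(\prod f_{a,b}\Bigr)f,
\]
where $(a,b)$ runs over the coprime pairs satisfying \eqref{allowed}, in order of increasing $a/b$, and $f_{a,b}$ has type $(au+bw,N(a,b))$.
\end{lemma}

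\begin{proof}
Factor $ff'$ by increasing $a/b$. The two extreme factors are $f'$ and $f$. For any pair $(a,b)$, coprime or not, let $F(a,b)$ be the coefficient of $Y^{au+bw}$ in the factor on its ray.

Suppose first that $N_A=N_B=1$. The coefficient of $Y^{au+bw}$ in $ff'$ is $t^{N(a,b)}\,t^{2mab}/|\GL_a\times\GL_b|$, and $t^{2mab}$ counts the representations of the $m$-Kronecker quiver of dimension $(a,b)$. By the Harder--Narasimhan recursion \cite{Re}, $F(a,b)$ is the same expression with only the semistable representations counted, for the nontrivial stability.

We use the following standard facts \cite{Ka80,Sch}. Every stable representation has $N(a,b)\le1$. Every coprime pair with $N(a,b)\le1$ is the dimension of a stable representation. If $N(a,b)=1$, this representation is unique and has no self-extensions. Hence, for a coprime pair, the ray factor is $1$ if $N(a,b)>1$, and is $E(Y^{au+bw})$ if $N(a,b)=1$. If $N(a,b)\le0$, the semistable locus is open and dense in every dimension $k(a,b)$, which gives the required asymptotics.

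In the remaining cases we may assume $N_B\le0$, because $Y^{au+bw}\mapsto Y^{bu+aw}$ reverses products. If $N_A=1$, then
\[
f\,Y^{bw}f^{-1}=Y^{bw}\prod_{j=0}^{mb-1}(1+t^{2j+1}Y^u).
\]
So $ff'f^{-1}$ is supported in the cone $a\le mb$, and $F(a,b)=0$ for $a>mb>0$.

Now take $a,b>0$, with $a\le mb$ if $N_A=1$. Then $N(a,b)\le0$. We prove $F(a,b)\sim t^{-N(a,b)}$ by induction on $a+b$. The coefficient of $Y^{au+bw}$ in $ff'$ is asymptotic to $t^{-N(a,b)}$. It equals $F(a,b)$ plus one term for each decomposition $(a,b)=\sum_j(a_j,b_j)$ into at least two parts with $a_j/b_j$ strictly increasing. By induction, a nonzero such term has degree
\[
-N(a,b)+2\sum_{j<k}\bigl(a_k(N_Aa_j-mb_j)+N_Bb_jb_k\bigr)
\]
in $t$. For $j<k$ we have $a_k>0$, $b_j>0$ and $N_Aa_j\le mb_j$, so every summand is at most $0$. The summands with $j=1$ are negative. This is clear if $N_A\le0$, and it follows from $a_1/b_1<a/b\le m$ if $N_A=1$. So these terms do not affect the leading term.
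\end{proof}

Define $f_x=E(Y^{e_x})$ for a leaf. For $T=[A,B]_{a,b}$, let $f_T$ be the factor $f_{a,b}$ that Lemma \ref{two} produces from $f_Af_B$. Then $f_T$ has type $(v_T,N_T)$.

A step of the collection process moves $f_A$ to the right end of the list, by repeated use of Lemma \ref{two}. Suppose that no member of $\Sigma$ has both children in $L$. Then no tree enters the list twice, and we obtain
\begin{equation}\label{collect}
\prod_{T\in\Sigma}^{\text{decreasing}}f_T=\prod_{T\in\Sigma\sqcup\Col(\Sigma)}^{\text{increasing}}f_T.
\end{equation}

Call $\varphi$ \emph{generic for $v$} if its kernel in $\Lambda_\Q$ is $\Q v$. Call $g$ a \emph{cluster series} if, for every primitive positive $v$ and every $\varphi$ generic for $v$,
\[
\lim_{s\to+\infty}g_{\varphi+s\omega(\cdot,v)}=
\begin{cases}E(Y^v)&\text{if }v\in\{e_1,\dots,e_M\},\\ 1&\text{otherwise.}\end{cases}
\]
Each coefficient is eventually constant, by (F1). In the usual language, the only incoming walls of the scattering diagram of $g$ are the hyperplanes $e_x^\perp$, with functions $E(Y^{e_x})$.

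\begin{proposition}\label{flow}
If $g$ is a cluster series and $\varphi$ is generic for a primitive positive $v$, then
\[
g_\varphi=\prod_{T\ \varphi\text{-admissible}}f_T.
\]
\end{proposition}

\begin{proof}
All factors lie on one ray, so they commute. We work modulo terms of height greater than $h$, and use induction on $h$, for all $v$ and $\varphi$ at once. The case $h=0$ is trivial.

Put $\varphi_s=\varphi+s\omega(\cdot,v)$. A rational vector killed by both $\varphi_s$ and $\omega(\cdot,v)$ lies in $\Q v$. So the rational kernel of $\varphi_s$ is either $\Q v$ or a plane on which $\omega\ne0$. Call $s>0$ a \emph{joint} if this kernel contains a positive vector of height at most $h$ outside $\Q v$. There are finitely many joints, and by (F1) the series $g_{\varphi_s}$ changes only at joints.

Let $s$ be a joint, and let $\varphi'=\varphi_s$ have kernel $L$. Factor over the positive rays $u$ of $L$:
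\[
g_{\varphi'}=\prod^{\text{decreasing}}g_u^{\rm in}=\prod^{\text{increasing}}g_u^{\rm out}.
\]
By (F2), $g_u^{\rm in}=g_{\varphi'+\delta\omega(\cdot,u)}$ and $g_u^{\rm out}=g_{\varphi'-\delta\omega(\cdot,u)}$ for small $\delta>0$.

The form $\varphi'+\delta\omega(\cdot,u)$ is generic for $u$ for all but countably many $\delta$. For small $\delta$, its admissible trees of height at most $h$ are exactly the $\varphi'$-admissible trees on the ray $u$. Indeed, condition (1) is the same for both forms because $\omega(v_A,u)>0$, and both lead to the same form in condition (2).

Let $\Sigma$ be the set of $\varphi'$-admissible trees. By induction, $g_u^{\rm in}$ is the product of the $f_T$ with $T\in\Sigma$ on the ray $u$, times a factor of the form $1+(\text{a term of height }h)$. Such factors are central in our quotient. So \eqref{collect} gives
\[
g_{\varphi_{s-\delta}}=g_v^{\rm out}=g_v^{\rm in}\prod_Tf_T=g_{\varphi_{s+\delta}}\prod_Tf_T,
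\]
where $T$ runs over the trees of $\Col(\Sigma)$ on the ray $v$. These are exactly the $\varphi$-admissible trees, other than leaves, whose condition (2) produces the form $\varphi_s$. Every $\varphi$-admissible tree of height at most $h$, other than a leaf, arises in this way at exactly one joint.

Multiply over all joints. The value of $g_{\varphi_s}$ for large $s$ supplies the factor for the leaf, if there is one.
\end{proof}

To recognize a cluster series we use a known theorem. To \emph{mutate} a basis of $\Lambda$ at one of its members $c$, replace $c$ by $-c$, and replace every other member $e$ by $e+\max(\omega(e,c),0)\,c$.

\begin{theorem}[{\cite[Theorem 1.24, Lemma 2.10]{GHKK}; quantum version in \cite[\S4]{DM} and \cite{Mou}}]\label{green}
Suppose that successive mutations at positive vectors $c_1,\dots,c_l$ take the basis $\{e_x\}$ to $\{-e_x\}$. Then $E(Y^{c_1})\cdots E(Y^{c_l})$ is a cluster series.
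\end{theorem}

This is the chamber structure of the cluster scattering diagram. A maximal green sequence is a path between the negative and positive chambers, and the walls it crosses carry the dilogarithms of its $c$-vectors.

\section{Graded preprojective modules}

Orient each edge of $G$ as an arrow $\xi$ from its smaller end to its larger end, and add a reverse arrow $\xi^*$. A \emph{module} is a representation of this doubled quiver satisfying $\mu:=\sum_\xi(\xi^*\xi-\xi\xi^*)=0$. In a \emph{graded module}, each $\xi$ has degree $0$ and each $\xi^*$ has degree $1$.

Write $V_{i+kn}$ for the part of degree $k$ at vertex $i$. A graded module then consists of $-C_{xy}$ maps $V_x\to V_y$ for all $x<y<x+n$, subject to one relation $V_x\to V_{x+n}$ for each $x$. For $v\ge0$ in $\Lambda$, let $R_v$ be the scheme of such data with $\dim V_x=v_x$, and put $G_v=\prod\GL_{v_x}$.

A \emph{segment} is a vector $[x,y)=e_x+e_{x+n}+\dots+e_{y-n}$, where $1\le x<y\le M+n$ and $\bar x=\bar y$. Order the segments by decreasing $y$, and for equal $y$ by decreasing $x$. From now on,
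\[
g=\prod_{\text{segments }c}E(Y^c)\qquad\text{in this order.}
\]

\begin{lemma}\label{iscluster}
The series $g$ is a cluster series.
\end{lemma}

\begin{proof}
Write $e_x=d_x-d_{x+n}$ for new basis vectors $d_1,\dots,d_{M+n}$. Evaluating on the $e_x$ shows that $\omega$ is the restriction of the form
\begin{equation}\label{dform}
\omega(d_x,d_y)=\tfrac12C_{xy}\sgn(y-x).
\end{equation}
Arrange the indices of each colour in a row. Any such arrangement gives a basis of $\Lambda$, consisting of the vectors $d_j-d_{j'}$ with $j$ immediately to the left of $j'$. Increasing rows give $\{e_x\}$, and decreasing rows give $\{-e_x\}$.

Start with increasing rows. For $y=M+n,M+n-1,\dots$ in turn, move $y$ to the left past all smaller indices $x$ in its row. The swaps correspond to the segments $c=[x,y)=d_x-d_y$, in our order. By Theorem \ref{green}, it suffices to show that each swap is the mutation at $c$.

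Put $\sigma(j)=1$ for $x<j<y$, put $\sigma(x)=\sigma(y)=\frac12$, and put $\sigma(j)=0$ otherwise. By \eqref{dform},
\[
\omega(d_j-d_{j'},c)=C_{jx}\bigl(\sigma(j')-\sigma(j)\bigr).
\]
Just before the swap, any other row consists of its indices greater than $y$, followed by the rest in increasing order. So $\sigma$ is weakly increasing along it. Since $C_{jx}\le0$, its basis vectors are unchanged.

Along the row of $y$, the values of $\sigma$ are $0,\dots,0,\frac12,\frac12,1,\dots,1$. So the mutation adds $c$ to the basis vectors adjacent to $c$, negates $c$, and fixes the rest. This is the swap.
\end{proof}

\begin{lemma}\label{count}
For a finite field $\F$ and $t=|\F|^{1/2}$,
\[
g=\sum_{v\ge0}t^{\eu vv}\,\frac{|R_v(\F)|}{|G_v(\F)|}\,Y^v.
\]
\end{lemma}

\begin{proof}
Let $D$ and $D^*$ be the dimensions of the spaces of maps $(\xi)$ and $(\xi^*)$, and put $D'=\sum v_xv_{x+n}$. Then $\eu vv=\sum v_x^2-D-D^*+D'$.

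Let $z$ run over the families of maps $V_{x+n}\to V_x$. Detect the equation $\mu=0$ by averaging a nontrivial additive character of $\operatorname{tr}(z\mu)$ over $z$, and then sum over the $\xi^*$. This gives
\[
|R_v(\F)|=t^{2(D^*-D')}\,\#\{(z,(\xi)):z\xi=\xi z\text{ for all }\xi\}.
\]

In each colour, $z$ is a representation of a linearly oriented quiver of type $A$. So $z$ is a direct sum of interval modules, indexed by the segments $c$, with multiplicities $k_c$. Let $c=[x,y)$ and $c'=[x',y')$ have colours $i\le j$. The space of $z$-linear maps $c\to c'$ of degree $0$ has dimension $H(c,c')=1$ if $x\le x'<y\le y'$, and $H(c,c')=0$ otherwise.

Summing over the isomorphism classes of $z$, the right side of the lemma becomes
\[
\sum_{(k_c)}\frac{t^{Q(k)}}{\prod_c|\GL_{k_c}(\F)|}\,Y^{v},\qquad v=\sum k_cc,
\]
where
\[
Q(k)=\sum v_x^2-D'+D^*-D-2\sum_{c\ne c',\ i\le j}C_{ij}'\,H(c,c')\,k_ck_{c'}.
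\]
Here $C'_{ij}=C_{ij}$ for $i<j$, which counts the maps $\xi$, and $C'_{ii}=1$, which accounts for the unipotent part of $\Aut z$.

The coefficient of $k_c^2$ in $Q$ is $1$. To match the expansion of $g$, we must show that the coefficient of $k_ck_{c'}$ is $\omega(c,c')$ whenever $c$ precedes $c'$.

\emph{Equal colours.} Let $\chi(u,w)=\sum u_xw_x-\sum u_{x+n}w_x$ be the Euler form of the type $A$ quiver. If $c$ precedes $c'$, then $\Hom(c,c')=0$ and $\operatorname{Ext}^1(c',c)=0$. So $H(c',c)=\chi(c',c)$, and the coefficient is
\[
\chi(c,c')+\chi(c',c)-2\chi(c',c)=\omega(c,c').
\]

\emph{Different colours.} Name the two segments so that $i<j$. The term $D^*-D$ contributes $\omega(c,c')$, which we evaluate by \eqref{dform}.
\begin{itemize}
\item If $x<x'<y<y'$, then $c'$ comes first, $\omega(c,c')=C_{ij}$ and $H(c,c')=1$. The coefficient is $-C_{ij}=\omega(c',c)$.
\item If $x'<x<y'<y$, then $c$ comes first and $H(c,c')=0$. The coefficient is $\omega(c,c')$.
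\item Otherwise $\omega(c,c')=H(c,c')=0$.\qedhere
\end{itemize}
\end{proof}

Choose an integral linear form $\theta$ on the root lattice that has the same sign as
\[
\sum_{i=1}^n\varepsilon^i(\gamma_i\operatorname{ht}\beta-\beta_i\operatorname{ht}\gamma)
\]
on every $\gamma$ with $0\le\gamma\le\beta$. Since $\beta$ is primitive, $\theta$ vanishes on no such $\gamma$ except $0$ and $\beta$. We apply $\theta$ to $\Lambda$ through $\wt$, and to modules through their dimension vectors.

A module of dimension $\beta$ is \emph{stable} if $\theta<0$ on all its nonzero proper submodules. For a graded module it suffices to test graded submodules. Indeed, over an algebraically closed field the Harder--Narasimhan filtration is unique, so the grading torus preserves it. Uniqueness also shows that stability is unaffected by field extension. For $\wt v=\beta$, let $R_v^{\rm st}\subset R_v$ be the open stable locus, and let $c_v$ be the number of connected components of $R_v^{\rm st}(\C)$.

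\begin{proposition}\label{cv}
If $\wt v=\beta$, then $c_v$ is the number of $\varphi_v$-admissible trees $T$ of class $v$ with $N_T=\eu vv$.
\end{proposition}

\begin{proof}
Let $U,W$ be graded modules of dimensions $u,w$. The block triangular module structures on $U\oplus W$, with submodule $U$ and quotient $W$, form the kernel of the linearized relation
\[
\partial:\bigoplus_{x\to y}\Hom(W_x,U_y)\longrightarrow\bigoplus_x\Hom(W_x,U_{x+n}).
\]
Under the trace pairing, the annihilator of the image of $\partial$ is the space of module homomorphisms $U\to W$ of degree $-1$. Suppose that this space is zero. Then $\partial$ is onto, and
\[
\dim\ker\partial-\sum_x w_xu_x=-\eu wu.
\]
Over a field with $t^2$ elements, the extensions of $W$ by $U$, weighted by the reciprocal orders of their automorphism groups, therefore have total weight $t^{-2\eu wu}/(|\Aut U||\Aut W|)$. This agrees with the multiplication of series, because
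\[
t^{\eu uu}Y^u\cdot t^{\eu ww}Y^w=t^{-2\eu wu}\,t^{\eu{u+w}{u+w}}Y^{u+w}.
\]

Every graded module has a unique graded filtration with successive factors $X_+,X_0,X_-$, starting with the submodule $X_+$, such that:
\begin{itemize}
\item $\theta>0$ on all nonzero quotients of $X_+$;
\item $\theta(X_0)=0$, and $\theta\le0$ on all submodules of $X_0$;
\item $\theta<0$ on all nonzero submodules of $X_-$.
\end{itemize}
Since $\theta$ ignores the grading, there is no nonzero homomorphism of \emph{any} degree from a module of an earlier kind to a module of a later kind. So the preceding count applies to both steps of the filtration, and it factors the series of Lemma \ref{count} as $g_+g_\theta g_-$. Thus the coefficient of $Y^v$ in $g_\theta$ is $t^{\eu vv}|R_v^{\rm st}(\F)|/|G_v(\F)|$. Factorization commutes with specializing $t$, since it uses only ring operations over $\Z[t^{\pm1}]$.

The forms $\theta$ and $\varphi_v$ have the same signs on all $0\le u\le v$, and $v$ is primitive. By (F1), Lemma \ref{iscluster} and Proposition \ref{flow},
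\begin{equation}\label{key}
t^{2\eu vv}\,\frac{|R_v^{\rm st}(\F)|}{|G_v(\F)|}=\sum_Tt^{\eu vv-N_T}\bigl(1+O(t^{-1})\bigr),
\end{equation}
where $T$ runs over the finitely many $\varphi_v$-admissible trees of class $v$.

A stable module has no nonzero endomorphism of degree $-1$. Taking $U=W$ above shows that $d\mu$ is onto at stable points. So $R_v^{\rm st}$ is empty or smooth of pure dimension $\dim G_v-\eu vv$. In sufficiently large characteristic it has $c_v$ geometric components. Let $\F$ run through the extensions of a finite field over which all of them are defined. By the Lang--Weil estimate, the left side of \eqref{key} tends to $c_v$.

Every term on the right has leading coefficient $1$. So no exponent is positive, and exactly $c_v$ exponents are zero.
\end{proof}

\section{Proofs of Theorem \ref{A} and Corollary \ref{B}}

Let $\mathcal M$ be the complex moduli space of stable ungraded modules of dimension $\beta$. It is smooth and symplectic, of pure dimension $2d=2-(\beta|\beta)$ if nonempty. It is projective over the affine quotient $\mathcal M_0$. The fibre $\mathcal L$ over $0$ parametrizes the nilpotent stable modules. We use the theorem of Crawley-Boevey and Van den Bergh that \emph{$\mathcal L$ has exactly $\mult\beta$ irreducible components} (\cite[\S3]{CV}; see also \cite[\S3.1]{Ti}).

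Following \cite[\S5]{Na}, let $\C^*$ act by scaling the maps $\xi^*$. Every oriented cycle contains some $\xi^*$, so this action contracts $\mathcal M_0$ to $0$. Hence $\mathcal L$ is the set of points that have a limit as $\lambda\to\infty$.

By the Bia\l ynicki-Birula theorem, $\mathcal L$ is a disjoint union of affine bundles, one over each connected component of the fixed locus. The dimension of such a bundle is the number of tangent weights that are at most $0$. The symplectic form has weight $1$, so it pairs the weights $k$ and $1-k$. Every bundle therefore has dimension $d$. It follows that the fixed locus has exactly $\mult\beta$ connected components.

A stable module has only scalar automorphisms. So a fixed point determines a cocharacter of $(\prod\GL_{\beta_i})/\C^*$. A lift of this cocharacter is a grading of the module, unique up to a shift of degrees. Conversely, every graded stable module gives a fixed point. Normalize the shift so that the least $x$ with $V_x\ne0$ lies in $\{1,\dots,n\}$. A stable module is indecomposable, so consecutive elements of its support differ by less than $n$. Thus its graded dimension $v$ lies in $\Lambda$.

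The varieties $R_v^{\rm st}/G_v$ are projective, because the graded quiver has no oriented cycles. For normalized $v$ they map injectively to $\mathcal M$, and their images are finitely many disjoint closed sets covering the fixed locus. Since $G_v$ is connected,
\[
\mult\beta=\sum_{v\text{ normalized},\ \wt v=\beta}c_v.
\]
By Proposition \ref{cv}, this sum is $|\T(\beta)|$. This proves Theorem \ref{A}.

Real roots are primitive. In symmetric type, every positive isotropic root is $k\gamma$ for a primitive isotropic root $\gamma$, and $\mult k\gamma=\mult\gamma$ for all $k\ge1$ \cite[Proposition 5.7, Corollary 7.4]{Kac}. Under the hypothesis of Corollary \ref{B}, each $0<\alpha\le\beta$ is therefore the weight of exactly $\mult\alpha$ pairs $(T,k)$. Expanding the product that defines $K$ proves the corollary.\qed

\section{The chromatic case}\label{thin}

We now derive \eqref{VV} from Corollary \ref{B}. Let $G$ be simple, let $S$ be a nonempty set of vertices with induced subgraph $G(S)$, and let $\beta=\sum_{i\in S}\alpha_i$.

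A vector $v$ of weight $\beta$ is a choice of an integer $x_i=i+nk_i$ for each $i\in S$. Orienting each edge towards the larger $x_i$ gives an acyclic orientation $O$ of $G(S)$. Up to shift, the choices that give $O$ are the lattice points of the polyhedron in $\R^S/\R(1,\dots,1)$ defined by one inequality for each arrow $i\to j$ of $O$:
\[
k_j-k_i\ge0\quad\text{if }i<j,\qquad k_j-k_i\ge1\quad\text{if }i>j.
\]

There are no relations, so $R_v$ is a vector space, with one coordinate for each tight inequality. Thus $c_v=1$ if $\theta<0$ on every nonempty proper subset of $S$ that is closed under the tight arrows, and $c_v=0$ otherwise. The indicator vectors of these subsets generate the tangent cone of the polyhedron at $k$. Hence $c_v=1$ exactly when $k$ is the unique maximizer of $\sum\theta(\alpha_i)k_i$.

The inequalities are totally unimodular, and $\theta$ is nonzero on every nonempty proper subset. So such a lattice point exists exactly when $\theta<0$ on every nonempty proper subset closed under $O$. These orientations are the regions of the graphic arrangement that lie on one side of a generic hyperplane through the origin. By Greene and Zaslavsky \cite[\S3]{GZ}, their number is $|[q]P_{G(S)}(q)|$. Proposition \ref{cv} now gives $|\T(\beta)|=|[q]P_{G(S)}(q)|$.

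So at $\sum_{i=1}^n\alpha_i$, the forest sum in Corollary \ref{B} is
\[
\sum_\pi q^{|\pi|}\prod_{S\in\pi}\bigl|[q]P_{G(S)}(q)\bigr|,
\]
where $\pi$ runs over the partitions of the vertex set. By the Birkhoff--Whitney expansion over the bond lattice, this equals $(-1)^nP_G(-q)$.

\section{Proof of Theorem \ref{Cthm}}

We have $\tau_1+1/\tau_2=p$, $\tau_2+1/\tau_1=r$ and $\tau_1\tau_2\ge1$. The positive real roots form two sequences. The first is
\[
\gamma^1_1=\alpha_1,\qquad \gamma^1_2=s_1\alpha_2,\qquad \gamma^1_3=s_1s_2\alpha_1,\quad\dots,
\]
and the second, $\gamma^2_j$, is obtained by exchanging the indices $1$ and $2$. Put
\[
R_i=\prod_{j\ge1}(1-e^{\gamma^i_j}),\qquad S_i=\sum_{l\ge1}(-1)^{l-1}e^{\gamma^i_1+\dots+\gamma^i_l}.
\]
The Weyl group is infinite dihedral, so the denominator identity \cite[\S10.4]{Kac} reads
\begin{equation}\label{den}
\prod_{\alpha>0\text{ imaginary}}(1-e^\alpha)^{\mult\alpha}=\frac{1-S_1-S_2}{R_1R_2}.
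\end{equation}

A \emph{block} is a positive integer $a$ with a colour $i\in\{1,2\}$. Its weight is $a\alpha_i$. It \emph{dominates} a block $b$ of the other colour if $a>\tau_ib$. A \emph{chain} is a finite sequence of blocks, each dominating the next. Let $P_i$ be the generating series, by weight, of the chains that start with colour $i$, including the empty chain. Let $O_i$ be the part of $P_i$ coming from chains of odd length.

\begin{lemma}\label{chains}
We have $P_i=1/R_i$ and $O_i=S_i/R_i$.
\end{lemma}

\begin{proof}
For $\kappa\in\{0,1\}$, consider the integer sequences $(a_1,b_1,\dots,b_{k-1},a_k)$ with $a_j>\tau_1b_j$, $b_j>\tau_2a_{j+1}$ and $a_k\ge\kappa$. For $\kappa=1$ they are counted by $O_1$. For $\kappa=0$ they are counted by $P_1$, on dropping a final zero. Put
\[
l_j=\lfloor\tau_1b_j\rfloor+1\quad(j<k),\qquad l_k=\kappa,\qquad u_j=\lceil b_{j-1}/\tau_2\rceil-1\quad(j\ge2).
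\]
The conditions say that $a_1\ge l_1$, and that $l_j\le a_j\le u_j$ for $j\ge2$.

Put $m=a_1-l_1+\kappa$ and $a'_j=l_j+u_j-a_j$. This defines a bijection onto the pairs consisting of an integer $m\ge\kappa$ and a chain $(b_1,a'_2,\dots,b_{k-1},a'_k)$ starting with colour $2$. For $\kappa=0$ this chain is arbitrary, again after dropping a final zero. For $\kappa=1$ it is an arbitrary chain of even length.

Since $l_j+u_{j+1}=pb_j$, we have $\sum a_j+\sum a'_j=m+p\sum b_j$. So the old weight equals $m\alpha_1+s_1(\text{new weight})$.

Take $\kappa=0$ and iterate, alternating the colours. Two steps either reach the empty chain or replace the first entry $a_1$ by $a'_2<a_1/(\tau_1\tau_2)\le a_1$. So the iteration reaches the empty chain. Chains starting with colour $1$ therefore correspond bijectively to finitely supported sequences $(m_j)$ of nonnegative integers, with weight $\sum m_j\gamma^1_j$. Thus $P_1=1/R_1$, and symmetrically $P_2=1/R_2$.

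In particular, all our series with index $2$ are supported on sums of the $\gamma^2_j$. So the substitution $s_1:\gamma^2_j\mapsto\gamma^1_{j+1}$ is defined on them. The case $\kappa=1$ gives
\[
O_1=\frac{e^{\alpha_1}}{1-e^{\alpha_1}}\,s_1(P_2-O_2).
\]
Since $R_1=(1-e^{\alpha_1})\,s_1R_2$, this says that $O_1R_1=e^{\alpha_1}\bigl(1-s_1(O_2R_2)\bigr)$. Iterating this identity and its mirror image gives $O_iR_i=S_i$.
\end{proof}

Work modulo terms above a fixed height, so that only finitely many blocks matter. Define three matrices indexed by blocks. Let $X$ be the diagonal matrix with entries $e^{a\alpha_i}$. Let $J$ be the $0$--$1$ matrix of the relation of having different colours, and let $U$ be the $0$--$1$ matrix of domination.

The necklaces of Theorem \ref{Cthm} are the aperiodic closed walks, up to rotation, in the directed graph with matrix $J-U$. The standard Euler product for a determinant gives
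\[
\prod_{\text{necklaces }\nu}(1-e^{\wt\nu})=\det(I+XU-XJ).
\]

Domination has no cycles, because $\tau_1\tau_2\ge1$. So $\det(I+XU)=1$. Let $\mathbf 1_i$ be the indicator vector of colour $i$, so that $J=\mathbf 1_1\mathbf 1_2^{\mathsf T}+\mathbf 1_2\mathbf 1_1^{\mathsf T}$. The series
\[
Z_{ij}=\mathbf 1_i^{\mathsf T}(I+XU)^{-1}X\mathbf 1_j
\]
counts the nonempty chains from colour $i$ to colour $j$, with sign $(-1)^{\text{length}-1}$. Thus $Z_{ii}=O_i$, and $1-Z_{ij}=P_i-O_i$ for $j\ne i$. Sylvester's determinant identity and Lemma \ref{chains} give
\begin{align*}
\det(I+XU-XJ)&=(1-Z_{12})(1-Z_{21})-Z_{11}Z_{22}\\
&=P_1P_2-O_1P_2-P_1O_2=\frac{1-S_1-S_2}{R_1R_2}.
\end{align*}
Comparing exponents with \eqref{den}, by induction on height, proves Theorem \ref{Cthm}.\qed

\medskip
For example, take $p=r=3$. The root $4\alpha_1+3\alpha_2$ has multiplicity $4$. Its necklaces, written as $(a_1,b_1,a_2,b_2,\dots)$, are $(4,3)$, $(2,1,2,2)$, $(3,2,1,1)$ and $(2,1,1,1,1,1)$.

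\end{document}
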